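\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\p}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\title{The valuations of the order of a point in the reductions of semi-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
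\maketitle

\begin{abstract}
Consider a point $R$ of infinite order on an arbitrary semi-abelian variety over a number field. We determine the greatest integer $N_R$ dividing the order of $(R\bmod\p)$ for almost all $\p$, and all the ways in which finitely many valuations of this order can be prescribed on a set of primes of positive density. The answer is given by the isotropic vectors of a system of quadratic forms. The $\ell$-adic valuations above $v_\ell(N_R)$ which cannot be prescribed form either the empty set, or an infinite progression with difference $2$, or (for $\ell=2$) a single value. All these possibilities and all values of $N_R$ occur for Zariski-dense points on surfaces. We also characterize the semi-abelian varieties to which Perucca's theorem on products of abelian varieties and tori extends unchanged.
\end{abstract}

\section{Introduction}

Throughout, $K$ is a number field, $G$ is a semi-abelian variety over $K$ and $R\in G(K)$ has infinite order. We denote by $G_R$ the Zariski closure of $\Z R$, by $G_R^0$ its identity component and by $n_R$ its number of components. We call $R$ \textit{independent} if $G_R=G$. `Almost all' means all but finitely many. Which constraints does the order of $(R\bmod\p)$ satisfy for almost all primes $\p$ of $K$?

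For the product of an abelian variety and a torus, Perucca \cite{Perucca} proved that this order is almost always a multiple of $n_R$, and that finitely many of its valuations can be prescribed at will subject to this condition. She asked about semi-abelian varieties. Nguyen-Dang \cite{NguyenDang} recently showed that her statement fails for certain points on extensions by $\Gm$. We find the statement which holds for every $G$ and every $R$.

Fix an embedding $\bar K\subset\C$ and consider the lattice
$$\Lambda_R=\{(z,n)\in \Lie G_R^0(\C)\times\Z\;:\;\exp(z)=nR\}.$$
We call $n$ the \textit{degree} of $(z,n)$. This lattice underlies the mixed Hodge structure of the $1$-motive $[n_R\Z\to G^0_R]$. By a \textit{Ribet form} we mean a symmetric bilinear form on $\Lambda_R\otimes\Q$ which is a morphism of mixed Hodge structures to $\Q(1)$. A vector $\xi$ is \textit{isotropic} if $\beta(\xi,\xi)=0$ for every Ribet form $\beta$. Put
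$$\mathcal N_R=\{n>0: n\text{ is the degree of a primitive isotropic vector of }\Lambda_R\},\qquad N_R=\min\mathcal N_R .$$
For a CM field $L$ with maximal real subfield $L^+$ and a monic $f\in\Z[t]$, let $\Sigma(L,f)$ be the set of rational primes $\ell$ such that $f$ has no root modulo $\ell$ and all primes of $L^+$ over $\ell$ are inert in $L$.

\begin{main}
For every semi-abelian variety $G$ over a number field $K$ and every $R\in G(K)$ of infinite order, the following hold.
\begin{enumerate}
\item[(1)] The order of $(R\bmod\p)$ belongs to $\mathcal N_R$ for almost all $\p$. Conversely, take $m\in\mathcal N_R$ and a finite set $S$ of rational primes. Then the primes $\p$ for which this order has $\ell$-adic valuation $v_\ell(m)$ for all $\ell\in S$ have a positive natural density.
\item[(2)] The greatest integer dividing the order of $(R\bmod\p)$ for almost all $\p$ is $N_R$.
\item[(3)] The set $\mathcal N_R$ consists of the positive multiples $m$ of $N_R$ such that $v_\ell(m)\notin\mathcal E_\ell$ for every $\ell$, where the set of gaps $\mathcal E_\ell$ has one of the shapes
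$$\emptyset,\qquad \{g,g+2,g+4,\ldots\},\qquad \{g\}\ \text{ (only for $\ell=2$)}$$
with $g>v_\ell(N_R)$.
\item[(4)] There is a pair $(L,f)$ such that, for almost all $\ell$, we have $\mathcal E_\ell=\{1,3,5,\ldots\}$ if $\ell\in\Sigma(L,f)$ and $\mathcal E_\ell=\emptyset$ otherwise.
\end{enumerate}
\end{main}

The description in (3) is optimal at any finite set of primes. Separately, the one in (4) is optimal up to finitely many primes:

\begin{thm}\label{sharp}
Each of the following is realized by an independent point over some number field.
\begin{enumerate}
\item[(a)] Any value of $N_R$, together with any choice of finitely many of the sets $\mathcal E_\ell$ allowed by (3).
\item[(b)] Any pair $(L,f)$ in (4).
\item[(c)] The set $\mathcal N_R$ equal to the set of positive sums of two squares.
\end{enumerate}
In (a) and (c) one can take for $G$ an extension of an elliptic curve by $\Gm$.
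\end{thm}

We can also say exactly how far Perucca's statement extends. Let $G$ be an extension of the abelian variety $A_G$ by the torus $T_G$. For a character $\chi$ of $T_G$ over $\bar K$, let $q_\chi\in A_G^\vee(\bar K)$ be the class of the push-out of $G$ along $\chi$. Let $C_\chi$ be the identity component of the Zariski closure of $\Z q_\chi$.

\begin{thm}\label{criterion}
The following conditions on $G$ are equivalent:
\begin{enumerate}
\item[(a)] for every $R\in G(\bar K)$ of infinite order, $\mathcal N_R$ is the set of all positive multiples of $n_R$;
\item[(b)] for every $R\in G(\bar K)$ of infinite order, $N_R=n_R$;
\item[(c)] for every $\chi$ with $C_\chi\neq0$, the algebra $\End_{\bar K}(C_\chi)\otimes\Q$ is a product of totally real fields.
\end{enumerate}
\end{thm}

For the product of an abelian variety and a torus every $C_\chi$ is zero, so we recover the Main Theorem of \cite{Perucca}. Theorem~\ref{technical} and Corollary~\ref{several} extend \cite[Theorems 1 and 2]{Perucca2} from such products to all semi-abelian varieties. For the values of the densities in the product case, see \cite{JonesRouse} and \cite{LombardoPerucca}.

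The closest earlier work in the non-split case is \cite{NguyenDang}. It concerns torsion translates of the deficient points of Jacquinot and Ribet \cite{JacquinotRibet}, and rests on an identity of Bertrand and Edixhoven \cite[Proposition 3.3]{BertrandEdixhoven}. For these points Nguyen-Dang finds an explicit divisor of almost all orders. He realizes every square-free integer as the greatest such divisor on a threefold, and leaves the other integers open; Theorem~\ref{sharp}(a) settles this. He also suggests that the $1$-motive $[\Z\to G]$ should give an intrinsic description.

Our proof reads the reduction of $R$ from the action of Frobenius on its division points, as in \cite{Pink} and \cite{JonesRouse}. It uses Bogomolov's homotheties, as in \cite{KharePrasad} and \cite{Perucca}. The unipotent part of the Galois image of a $1$-motive was determined by Jossen \cite{Jossen}. We only need one of its orbits, which we compute directly in section~\ref{method}.

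\section{Preliminaries}

Write $A$ and $T$ for the abelian and toric parts of $G_R^0$, and $M=[n_R\Z\to G_R^0]$, where $n\mapsto nR$. The point $n_RR$ is independent in $G_R^0$ by \cite[Lemma 2.1]{Perucca}. Put $\Lambda=\Lambda_R$ and $H=H_R=\Lambda\otimes\Q$. The weight filtration of $H$ is
$$W_{-2}=H_1(T,\Q)\ \subset\ W_{-1}=H_1(G_R^0,\Q)=\ker(\deg)\ \subset\ H .$$
We have $\deg\Lambda=n_R\Z$. Adding a torsion point to $R$ does not change the subspace $H$ of $\Lie G(\C)\times\Q$, nor its Hodge structure. A homomorphism $\pi:G\to G'$ induces a surjective morphism $H_R\to H_{\pi R}$, which is bijective if $\ker\pi$ is finite.

We identify $\Q(1)$ with $\Q$ as a vector space. Let $\mathcal B$ be the space of Ribet forms, and let $X$ be the affine $\Q$-variety of isotropic vectors of degree $1$ in $H$.

\begin{defi}
Let $C$ be a complex abelian variety and let $J$ be the complex structure of $H_1(C,\mathbb R)$. A symmetric bilinear form $b$ on $H_1(C,\Q)$, or its quadratic form, is \textit{hermitian} if $b(Jx,y)=-b(x,Jy)$.
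\end{defi}

Hermitian forms correspond to the $\phi\in\Hom(C,C^\vee)\otimes\Q$ with $\phi^\vee=-\phi$. So a non-zero one exists exactly when the Rosati involution is non-trivial. As this involution is positive, this happens exactly when $C\neq 0$ and $\End(C)\otimes\Q$ is not a product of totally real fields.

A Ribet form $\beta$ vanishes on $W_{-1}\times W_{-2}$, by weights. It therefore induces a hermitian form $\bar\beta$ on $H_1(A,\Q)$, and a linear form $\lambda_\beta=\beta(e,\cdot)$ on $W_{-2}$ which does not depend on the choice of a vector $e$ of degree $1$.

Fix a prime $\ell$. Then $\Lambda_\ell=\Lambda\otimes\Z_\ell$ is the Tate module of $M$, and $H_\ell=H\otimes\Q_\ell=V_\ell M$. Let $\g$ be the Lie algebra of the image of $\Gal(\bar K/K)$ in $\GL(H_\ell)$. A linear map between the representations considered below is $\g$-equivariant exactly when it commutes with an open subgroup of the Galois group. Up to finite order, $\det H_\ell$ is a positive power of the cyclotomic character. Thus $\g$ acts on $\Q_\ell(1)$, and on $V_\ell T$, through a non-zero character $\varepsilon:\g\to\Q_\ell$.

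We use the following results.
\begin{itemize}
\item (Deligne \cite[\S\S10.1, 10.2]{Deligne}.) The Hodge realization is fully faithful on $1$-motives over $\C$, hence also over $\bar K$. The Hodge and $\ell$-adic realizations of the Cartier dual $M^\vee$ are, compatibly, $\Hom(H,\Q(1))$ and $\Hom(H_\ell,\Q_\ell(1))$.
\item (Faltings \cite{Faltings}.) The $\g$-module $V_\ell A$ is semisimple.
\item (Jannsen \cite[\S4]{Jannsen}, see also \cite[\S1]{Jossen}.) For $1$-motives $M_1,M_2$ over a number field $F$ we have $\Hom_F(M_1,M_2)\otimes\Q_\ell=\Hom_{\Gal(\bar F/F)}(V_\ell M_1,V_\ell M_2)$.
\item (Bogomolov \cite[Corollaire 1]{Bogomolov}.) Some element of $\g$ acts as the identity on $V_\ell A$.
\end{itemize}

\begin{lem}\label{forms}
The $\g$-equivariant symmetric forms $H_\ell\times H_\ell\to\Q_\ell(1)$ are the elements of $\mathcal B\otimes\Q_\ell$.
\end{lem}
\textit{Proof.}
By Jannsen's theorem, applied over all finite extensions of $K$, the space of equivariant bilinear forms is $\Hom_{\bar K}(M,M^\vee)\otimes\Q_\ell$. By Deligne's theorem, $\Hom_{\bar K}(M,M^\vee)\otimes\Q$ is the space of morphisms $H\otimes H\to\Q(1)$. Take the symmetric parts.
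\hfill$\square$

\begin{lem}\label{generates}
No proper $\g$-submodule of $H_\ell$ contains a vector of degree $1$.
\end{lem}
\textit{Proof.}
Suppose that a maximal proper submodule $U$ contains such a vector. Then the simple module $H_\ell/U$ is a quotient of $V_\ell G_R^0$, so it embeds in the semisimple module $V_\ell(A\times T)$. We get a non-zero equivariant map $H_\ell\to V_\ell(A\times T)$. By Jannsen's theorem there is a non-zero morphism $M\to[0\to A\times T]$ over $\bar K$. This is a non-zero homomorphism $G_R^0\to A\times T$ which kills the independent point $n_RR$, a contradiction.
\hfill$\square$\medskip

For $\xi\in H_\ell$ let $v(\xi)$ be the least valuation of its coordinates in a basis of $\Lambda_\ell$. If $\deg\xi=1$ then $v(\xi)\le0$, and we attach a torsion point to $\xi$ as follows. Let $\tilde\Lambda$ be the lattice of $[\Z\to G]$, defined like $\Lambda$ but with $z\in\Lie G(\C)$. Then $\Lambda=H\cap\tilde\Lambda$. Choose $w\in\tilde\Lambda$ of degree $1$ and put
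$$\tau_\ell(\xi)=\text{class of $w-\xi$ in }V_\ell G/T_\ell G=G[\ell^\infty].$$
The map $\tau_\ell$ is independent of $w$, locally constant and Galois equivariant. The order of $\tau_\ell(\xi)$ is $\ell^{-v(\xi)}$.

Extend the inclusion of $1$-motives $M\subset[\Z\to G]$ over the ring of integers of $K$ with finitely many primes inverted, and call the remaining primes \textit{good}. This notion does not depend on $\ell$. The representation $H_\ell$ is unramified at the good primes not over $\ell$.

\begin{lem}\label{frobenius}
Let $\p\nmid\ell$ be good and let $\sigma$ be a Frobenius element at a place $\mathfrak P$ of $\bar K$ over $\p$. Then $\sigma-1$ is invertible on $V_\ell G$, and $\sigma$ fixes a unique $\xi_\sigma\in H_\ell$ of degree $1$. This vector lies in $X(\Q_\ell)$, and $\tau_\ell(\xi_\sigma)$ reduces modulo $\mathfrak P$ to the $\ell$-primary part of $(R\bmod\p)$.
\end{lem}
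\textit{Proof.}
Let $q$ be the norm of $\p$. The eigenvalues of $\sigma$ on $V_\ell G$ have absolute value $q^{1/2}$ or $q$. So $\sigma$ fixes a unique vector of degree $1$ in $H_\ell$, and it is also the only one in $\tilde\Lambda\otimes\Q_\ell$. For $\beta\in\mathcal B$ and a suitable $k>0$ we have
$$\beta(\xi_\sigma,\xi_\sigma)=\beta(\sigma^k\xi_\sigma,\sigma^k\xi_\sigma)=q^k\beta(\xi_\sigma,\xi_\sigma),$$
so $\xi_\sigma$ is isotropic.

Write $w=(z,1)$ and $R_k=\exp(z/\ell^k)$. Identify $V_\ell G$ with the sequences $(x_k)_{k\ge0}$ in $G[\ell^\infty]$ such that $\ell x_{k+1}=x_k$. The class of such a sequence modulo $T_\ell G$ is $x_0$, and $\sigma w-w=(\sigma R_k-R_k)_k$. Reduction modulo $\mathfrak P$ is bijective on $\ell$-primary torsion. Let $x_k\in G[\ell^\infty]$ reduce to the $\ell$-primary part of $(R_k\bmod\mathfrak P)$; then $x=(x_k)_k$ lies in $V_\ell G$. The reduction of $R_k-x_k$ is a multiple of $(R\bmod\p)$, so Frobenius fixes it. Hence $\sigma R_k-R_k=\sigma x_k-x_k$ for all $k$. This says that $\sigma$ fixes $w-x$. Thus $\xi_\sigma=w-x$ and $\tau_\ell(\xi_\sigma)=x_0$.
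\hfill$\square$

\section{Homotheties and isotropic vectors}\label{method}

The goal of this section is a converse to Lemma~\ref{frobenius}.

\begin{thm}\label{technical}
Let $S$ be a finite set of rational primes and let $\mathcal T$ be a Galois-stable subset of $\prod_{\ell\in S}G[\ell^\infty]$. Consider the good primes $\p$, not over $S$, such that the tuple of $\ell$-primary parts of $(R\bmod\p)$, for $\ell\in S$, is the reduction of an element of $\mathcal T$. This set has a positive natural density if $\mathcal T$ meets $\prod_{\ell\in S}\tau_\ell(X(\Q_\ell))$. Otherwise it is empty.
\end{thm}

The main point is that every isotropic vector of degree $1$ is killed by a lift of a homothety.

\begin{prop}\label{orbit}
(a) For every $\xi\in X(\Q_\ell)$ there is $D_\xi\in\g$ which kills $\xi$ and whose eigenvalues on $V_\ell G_R^0$ lie in $\{1,2\}$.

(b) The maps $\beta\mapsto\lambda_\beta$ and $\beta\mapsto\bar\beta$ are injective on $\mathcal B$.
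\end{prop}
\textit{Proof.}
Choose $D\in\g$ acting as the identity on $V_\ell A$ and with $\varepsilon(D)=2$. This is possible because, if $A\neq0$, the second condition follows from the first by the Weil pairing. We have $D(D-1)(D-2)=0$, so $H_\ell=V_0\oplus V_1\oplus V_2$, where $D$ acts on $V_i$ as $i$. Here $V_2=V_\ell T$, $V_1\oplus V_2=V_\ell G_R^0$, and $V_0$ is spanned by a vector $e$ of degree $1$.

Since $\g$ preserves the weight filtration, its decomposition under $\operatorname{ad}D$ is $\g=\g_0\oplus\g_1\oplus\g_2$, with $\g_iV_j\subset V_{i+j}$. The character $\varepsilon$ kills $\g_1$ and $\g_2$. Also $\g_0e\subset V_0\cap\ker(\deg)=0$. It follows that $\Q_\ell e+\g_1e+\g_2e+\g_1\g_1e$ is a submodule. By Lemma~\ref{generates},
\begin{equation}\label{span}
V_1=\g_1e,\qquad V_2=\g_2e+\g_1V_1 .
\end{equation}

Equivariance of a form $\beta$ means
\begin{equation}\label{equivariance}
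\beta(\gamma x,y)+\beta(x,\gamma y)=\varepsilon(\gamma)\beta(x,y)\qquad(\gamma\in\g).
\end{equation}
Let $\beta\in\mathcal B$. Taking $\gamma=D$ shows that $\beta(V_i,V_j)=0$ unless $i+j=2$. So $\beta$ is determined by the pair $(\lambda_\beta,\bar\beta)$. Taking $\gamma$ in $\g_2$ and in $\g_1$ gives $\lambda_\beta(\g_2e)=0$ and $\beta(ue,y)=-\lambda_\beta(uy)$ for $u\in\g_1$, $y\in V_1$. By \eqref{span}, $\lambda_\beta=0$ if and only if $\bar\beta=0$. This proves (b).

Conversely, let $\lambda$ be any linear form on $V_2$ which kills $\g_2e$. Define a form $\beta$ by requiring $\beta(V_i,V_j)=0$ for $i+j\ne2$ and
$$\beta(e,t)=\beta(t,e)=\lambda(t),\qquad \beta(ue,u'e)=-\lambda(uu'e)\qquad(t\in V_2,\ u,u'\in\g_1).$$
Since $[u,u']\in\g_2$, we have $\lambda(uu'e)=\lambda(u'ue)$. Hence $\beta$ is well defined and symmetric. We check \eqref{equivariance} for homogeneous $\gamma,x,y$. Both sides vanish unless the three indices add up to $2$, which leaves four cases up to symmetry.
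\begin{itemize}
\item If $\gamma\in\g_2$ and $x=y=e$, the left side is $2\lambda(\gamma e)=0$.
\item If $\gamma\in\g_1$, $x=e$ and $y\in V_1$, it is $-\lambda(\gamma y)+\lambda(\gamma y)=0$.
\item If $\gamma\in\g_0$, $x=e$ and $y\in V_2$, it is $\lambda(\gamma y)=\varepsilon(\gamma)\lambda(y)$.
\item If $\gamma\in\g_0$, $x=ue$ with $u\in\g_1$, and $y\in V_1$, then $\gamma x=[\gamma,u]e$. The left side is $-\lambda([\gamma,u]y)-\lambda(u\gamma y)=-\lambda(\gamma uy)=-\varepsilon(\gamma)\lambda(uy)$.
\end{itemize}
So $\beta\in\mathcal B\otimes\Q_\ell$ by Lemma~\ref{forms}.

Now write $\xi\in X(\Q_\ell)$ as $e+ue+t$, with $u\in\g_1$ and $t\in V_2$. For every $\lambda$ as above, $0=\beta(\xi,\xi)=\lambda(2t-u^2e)$. Therefore $2t-u^2e=u_2e$ for some $u_2\in\g_2$. The element $D_\xi=D-u-u_2$ has the same eigenvalues as $D$ on $V_1\oplus V_2$, and
$$D_\xi\,\xi=(ue+2t)-(ue+u^2e)-u_2e=0 .$$
\hfill$\square$\medskip

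\textit{Proof of Theorem~\ref{technical}.}
Let $\Gamma$ be the image of the Galois group in $\prod_{\ell\in S}\GL(\Lambda_\ell)$. Let $\Gamma'$ be the open set of those $\sigma$ such that $\sigma-1$ is invertible on $V_\ell G_R^0$ for all $\ell\in S$. Its complement has Haar measure zero. Indeed, on the Galois image in $\GL(\Lambda_\ell)$, the analytic function $\det(\sigma-1\mid V_\ell G_R^0)$ is non-zero on the dense set of Frobenius elements, so it vanishes on no non-empty open set.

An element $\sigma\in\Gamma'$ fixes a unique $\xi_{\sigma,\ell}\in H_\ell$ of degree $1$, which depends continuously on $\sigma$. The set
$$\Delta=\{\sigma\in\Gamma':(\tau_\ell(\xi_{\sigma,\ell}))_{\ell\in S}\in\mathcal T\}$$
is stable under conjugation. It is open and closed in $\Gamma'$, so its boundary in $\Gamma$ has measure zero. By Lemma~\ref{frobenius}, the primes in the statement are those whose Frobenius lies in $\Delta$. By Chebotarev's theorem in the form of \cite[I.2.2, Corollary 2]{Serre}, they have a natural density, equal to the measure of $\Delta$. This is positive as soon as $\Delta\ne\emptyset$.

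If $\mathcal T$ does not meet $\prod\tau_\ell(X(\Q_\ell))$, Lemma~\ref{frobenius} shows that there are no such primes. Otherwise choose $\xi_\ell\in X(\Q_\ell)$ with $(\tau_\ell(\xi_\ell))_\ell\in\mathcal T$. Let $\Gamma_1\subset\Gamma$ be the open subgroup acting trivially on $\Lambda/\ell\Lambda$ for all $\ell\in S$. Its projection to $\GL(\Lambda_\ell)$ is a pro-$\ell$ group, so $\Gamma_1$ is the product of its projections. Hence for large $k$ the element $\sigma=(\exp(\ell^kD_{\xi_\ell}))_{\ell\in S}$ lies in $\Gamma_1$. By Proposition~\ref{orbit}(a) it lies in $\Gamma'$ and fixes each $\xi_\ell$. So $\sigma\in\Delta$.
\hfill$\square$

\section{The denominators of the isotropic vectors}\label{denominators}

We first parametrize $X$. Let $\beta_1,\ldots,\beta_r$ be a basis of $\mathcal B$. By Proposition~\ref{orbit}(b) there are $t_1,\ldots,t_r\in W_{-2}$ with $\lambda_{\beta_i}(t_j)=\delta_{ij}$; in particular $r\le\dim T$. Identify $H_1(A,\Q)$ with a complement of $W_{-2}$ in $W_{-1}$ and put
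$$Y=H_1(A,\Q)\oplus\bigcap_i\ker\lambda_{\beta_i}.$$
If $A=0$ then $r=0$ and $Y=W_{-2}$, so $Y\neq 0$ in all cases. Fix $e\in H$ of degree $1$. A vector of degree $1$ is uniquely of the form $\xi=e+x+\sum c_it_i$ with $x\in Y$, and $\beta_i(\xi,\xi)=\beta_i(e+x,e+x)+2c_i$. Therefore
$$\Phi(x)=e+x-\frac12\sum_i\beta_i(e+x,e+x)\,t_i$$
is an isomorphism of $\Q$-varieties from the affine space $Y$ onto $X$. Its quadratic part is
$$Q(x)=-\frac12\sum_i\bar\beta_i(x,x)\,t_i,$$
which only depends on the component of $x$ in $H_1(A,\Q)$. Put $B(x,y)=Q(x+y)-Q(x)-Q(y)$.

For $x\in Y_\ell=Y\otimes\Q_\ell$ put $h_\ell(x)=-v(\Phi(x))$. Let $\mathcal V_\ell\subset\Z_{\ge0}$ be the set of values of $h_\ell$ and let $a_\ell$ be its minimum. We define $\mathcal E_\ell$ as the set of integers greater than $a_\ell$ which are not in $\mathcal V_\ell$, and call its elements \textit{gaps}. A single gap turns out to force a rigid structure.

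\begin{prop}\label{gaps}
The set $\mathcal E_\ell$ is empty, or of the form $\{g,g+2,g+4,\ldots\}$, or, for $\ell=2$ only, of the form $\{g\}$. If it is not empty then $Q$ has no non-trivial zero in $Y_\ell$; if moreover $\ell$ is odd then $v(Q(x))$ has the same parity for all $x\ne0$.
\end{prop}
\textit{Proof.}
Let $g=b+1$ be the smallest gap. Put $v'=v+b$ and, in this proof, call a vector of $H_\ell$ integral if $v'\ge0$. Choose $x_0$ with $h_\ell(x_0)\le b$ and put $\Psi(x)=\Phi(x_0+x)-\Phi(x_0)$. The vector $\Phi(x_0)$ is integral. So $h_\ell(x_0+x)\le b$ if $\Psi(x)$ is integral, and $h_\ell(x_0+x)=b-v'(\Psi(x))$ otherwise. In particular $v'(\Psi(x))$ is never $-1$.

Consider a line through $0$ in $Y_\ell$. On it, $\Psi$ is a non-constant polynomial map vanishing at $0$. So the line has a generator $x$ such that $\Psi$ is integral on $\Z_\ell x$ but not on $\ell^{-1}\Z_\ell x$. We have
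$$\Psi(tx)=t\Psi(x)+t(t-1)Q(x).$$
Taking $t=2$ shows that $c=v'(Q(x))$ is at least $-v_\ell(2)$. If $c\ge1$, then $v'(\Psi)\ge-1$ on $\ell^{-1}\Z_\ell x$, hence $v'(\Psi)\ge0$ there, contrary to the choice of $x$. So $c=0$, or $\ell=2$ and $c=-1$. This proves the assertions on $Q$.

If $v_\ell(t)=-k<0$, the formula now gives $v'(\Psi(tx))=c-2k$. So the values greater than $b$ contributed by this line are $b+2,b+4,\ldots$ if $c=0$, and $b+3,b+5,\ldots$ if $c=-1$. If $c=0$ for all lines then $\mathcal E_\ell=\{g,g+2,\ldots\}$. If both values of $c$ occur then $\ell=2$ and $\mathcal E_2=\{g\}$.

It remains to exclude that $\ell=2$ and $c=-1$ for all lines. Suppose that this is the case. By the above, the set $\Omega$ on which $\Psi$ is integral equals $\{x:2Q(x)\text{ is integral}\}$, so it does not depend on $x_0$. Thus the set $\{h_2\le b\}$ equals $x_0+\Omega$ for each of its points $x_0$, and so $\Omega$ is a group. It meets each line in a lattice of that line, hence it is a $\Z_2$-lattice of $Y_2$. The map $B(x,y)=\Psi(x+y)-\Psi(x)-\Psi(y)$ is integral on $\Omega\times\Omega$. Therefore $x\mapsto B(x,x)\bmod 2$ is additive on $\Omega/2\Omega$, and it is injective because $c=-1$ for all lines.

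Let $U\subset Y_2$ be a subspace and let $(y_i)$ be a basis of $U\cap\Omega$. The vectors $B(y_i,y_i)$ are linearly independent modulo $2$, so
\begin{equation}\label{dimension}
\dim\operatorname{span}B(U,U)\ge\dim U .
\end{equation}
Since $Q$ has no non-trivial zero, $Y=H_1(A,\Q)$. The equations $B(Ix,y)=-B(x,Iy)$ form a rational linear system in $I\in\End(Y)$. It has the real solution $J$, so it has a rational solution $I\ne0$. Choose $x$ with $Ix\ne0$ and let $U$ be the span of the vectors $I^kx$, $k\geq 0$. Then $B(U,U)$ spans $B(x,U)$. The linear map $B(x,\cdot)$ kills $Ix$, so $\dim B(x,U)<\dim U$. This contradicts \eqref{dimension}.
\hfill$\square$\medskip

Fix bases of $Y$ and $\Lambda$, so that $Q$ can be reduced modulo almost every $\ell$.

\begin{prop}\label{large}
For almost all $\ell$, we have $\mathcal V_\ell=\Z_{\ge0}$ if $Q$ has a non-trivial zero over $\F_\ell$, and $\mathcal V_\ell=2\Z_{\ge0}$ otherwise. Up to finitely many primes, the set $\Sigma$ of primes of the second kind is of the form $\Sigma(L,f)$.
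\end{prop}
\textit{Proof.}
Discard $2$ and the primes at which the coefficients of $\Phi$ are not integral. If the radical of $B$ is zero, discard also the finitely many primes modulo which it is non-zero. For the remaining primes $h_\ell(0)=0$. If $Q$ has no non-trivial zero over $\F_\ell$, then $v(Q(x))=2v(x)$, so $h_\ell(x)=\max(0,-2v(x))$.

Suppose that $Q(x)\equiv0\pmod\ell$ for a primitive $x$, and that there is a gap. By Proposition~\ref{gaps} the radical of $B$ is zero, so $B(x,y)\not\equiv0\pmod\ell$ for some integral $y$. Then one of $Q(y)$, $Q(x+y)$ has valuation $0$, and one of $Q(x)$, $Q(x+\ell y)$ has valuation $1$. This contradicts Proposition~\ref{gaps}, and proves the first assertion.

Following Ax \cite{Ax}, stratify the projective $\Q$-variety $\{Q=0\}$ into smooth connected pieces. Let $f$ be the product of the minimal polynomials of integral generators of their fields of constants. By the Lang--Weil estimates, for almost all $\ell$ the variety has an $\F_\ell$-point if and only if $f$ has a root modulo $\ell$. If $\Sigma$ is finite, any $L$ will do.

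Suppose that $\Sigma$ is infinite, so that $A\ne0$. The Hodge group of $A$ is a connected reductive $\Q$-group preserving all hermitian forms. It is quasi-split over $\Q_\ell$ for almost all $\ell$. If it were not a torus, it would contain $\Gm$ over all these $\Q_\ell$, and a vector of non-zero weight would be a zero of $Q$. So it is a torus, that is, $A$ is of CM type. Let $A_1$ be a simple abelian subvariety of $A_{\bar K}$, with CM field $L$. The hermitian forms on $H_1(A_1,\Q)\cong L$ are the forms $\Tr_{L/\Q}(cx\bar y)$ with $c\in L^+$. If a prime of $L^+$ over $\ell$ splits in $L$, there is $x\ne0$ in $L\otimes\Q_\ell$ with $x\bar x=0$, and then $Q(x)=0$. So for almost all $\ell\in\Sigma$, all primes of $L^+$ over $\ell$ are inert in $L$.
\hfill$\square$

\section{The proof of the Main Theorem and applications}

\textit{Proof of the Main Theorem.}
By definition, $\mathcal N_R$ is the set of denominators, with respect to $\Lambda$, of the points of $X(\Q)$. We claim that
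\begin{equation}\label{product}
\mathcal N_R=\{m>0: v_\ell(m)\in\mathcal V_\ell\text{ for every }\ell\}.
\end{equation}
One inclusion is clear. Let $m$ lie in the right side. Let $S_0$ be a finite set containing the primes which divide $m$ or the denominators of the coefficients of $\Phi$. The functions $h_\ell$ are locally constant, and the vectors of $Y$ which are integral outside $S_0$ are dense in $\prod_{\ell\in S_0}Y_\ell$. So one of these vectors satisfies $h_\ell(x)=v_\ell(m)$ for all $\ell\in S_0$. Then $\Phi(x)$ has denominator $m$, proving \eqref{product}.

It follows that $N_R=\prod\ell^{a_\ell}$. Assertions (3) and (4) now follow from Propositions~\ref{gaps} and~\ref{large}. The second half of (1) is Theorem~\ref{technical}, with $\mathcal T$ the set of tuples of points of orders $\ell^{v_\ell(m)}$.

For the first half of (1), let $\p$ be a good prime of residue characteristic $p$ and let $m$ be the order of $(R\bmod\p)$. By Lemma~\ref{frobenius}, $v_\ell(m)\in\mathcal V_\ell$ for all $\ell\ne p$. We must treat $\ell=p$. We may assume that $p\nmid n_R$ and that Proposition~\ref{large} applies to $p$. Then $0\in\mathcal V_p$, so we may also assume that $p\mid m$.

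A torus in characteristic $p$ has no points of order $p$, so the reduction of $A$ has positive $p$-rank. Hence the $p$-divisible group of $A$ over the completion at $\p$ has a non-zero multiplicative part. This gives $x\neq0$ in $V_pA$ on which inertia acts through the cyclotomic character $\kappa$. For $\sigma$ in an open subgroup of inertia we have
$$\kappa(\sigma)^2\bar\beta_i(x,x)=\bar\beta_i(\sigma x,\sigma x)=\kappa(\sigma)\bar\beta_i(x,x).$$
Since $\kappa$ is non-trivial on this subgroup, $Q(x)=0$. Thus $\mathcal V_p=\Z_{\ge0}$, and $m\in\mathcal N_R$ by \eqref{product}.

Finally, $N_R$ divides almost all orders by (1) and (3). By (1), for each $\ell$ infinitely many primes $\p$ give an order of valuation exactly $v_\ell(N_R)$. This proves (2).
\hfill$\square$

\begin{cor}\label{several}
Let $G=G_1\times\cdots\times G_n$ be a product of semi-abelian varieties and write $R=(R_1,\ldots,R_n)$. Fix integers $a_{\ell i}\ge0$, for $\ell$ in a finite set $S$ and $1\le i\le n$. Consider the primes $\p$ such that the order of $(R_i\bmod\p)$ has $\ell$-adic valuation $a_{\ell i}$ for all $\ell$ and $i$. They have a positive natural density if, for each $\ell\in S$, some point of $\tau_\ell(X(\Q_\ell))$ has components of orders $\ell^{a_{\ell1}},\ldots,\ell^{a_{\ell n}}$. Otherwise they are finite in number.
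\end{cor}
\textit{Proof.}
Apply Theorem~\ref{technical} to the set of tuples whose components have the given orders.
\hfill$\square$\medskip

Our examples rest on the construction of Jacquinot and Ribet \cite{JacquinotRibet}, which we recall in the form we need. Every non-zero abelian variety over $\bar\Q$ has an independent point, because its simple factors have infinite rank over $\bar\Q$ (see \cite{FreyJarden}).

\begin{lem}\label{construction}
Let $P$ be an independent point on a non-zero abelian variety $A$ over $\bar\Q$. Let $\phi_1,\ldots,\phi_r:A\to A^\vee$ be linearly independent homomorphisms with $\phi_i^\vee=-\phi_i$. Let $G$ be the extension of $A$ by $\Gm^r$ with classes $\phi_i(P)$. Then $G$ has an independent point $R$ over $P$ such that the forms $\bar\beta$, $\beta\in\mathcal B$, are exactly the linear combinations of the hermitian forms of the $\phi_i$.
\end{lem}
\textit{Proof.}
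Any $R$ over $P$ is independent. Otherwise $G/G_R^0$ would be a non-zero torus, so a non-zero character $(k_i)\in\Z^r$ of $\Gm^r$ would extend to $G$. Then $\sum k_i\phi_i(P)=0$, hence $\sum k_i\phi_i=0$, which is false.

Let $\mathcal P$ be the Poincar\'e torsor on $A\times A^\vee$ and put $q_i=\phi_i(P)$. Then $G$ is the fibre product over $A$ of the groups $G_i=\mathcal P|_{A\times\{q_i\}}$. The group $G'=\mathcal P|_{\{P\}\times A^\vee}$ is an extension of $A^\vee$ by $\Gm$. A point $R_i$ of the fibre $\mathcal P(P,q_i)$ lies on both $G_i$ and $G'$, and the resulting $1$-motives $M_i=[\Z\to G_i]$ and $[\Z\to G']$ are dual \cite[\S10.2]{Deligne}.

The pull-back of $G'$ along $\phi_i$ has class $\phi_i^\vee(P)=-q_i$. So $\phi_i$ lifts to a homomorphism $\tilde\phi_i:G_i\to G'$ which is the inversion on $\Gm$. It maps $\mathcal P(P,q_i)$ to itself, and $\tilde\phi_i(c\cdot y)=c^{-1}\cdot\tilde\phi_i(y)$ for $c\in\bar\Q^*$. Extracting a square root, we find a fixed point $R_i$ in this fibre. For this choice, $(\mathrm{id},\tilde\phi_i)$ is a morphism $M_i\to M_i^\vee$. The symmetrization of its bilinear form is a Ribet form which induces, up to sign, the hermitian form of $\phi_i$.

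Put $R=(R_i)_i$ and pull these $r$ forms back to $H_R$. They are linearly independent, and $\dim\mathcal B\le r$ by Proposition~\ref{orbit}(b).
\hfill$\square$\medskip

\textit{Proof of Theorem~\ref{sharp}.}
Let $E$ be an elliptic curve with complex multiplication by an imaginary quadratic field $k$. The norm is a hermitian form on $H_1(E,\Q)\cong k$. Lemma~\ref{construction} gives an independent point $R_0$ on an extension $G_0$ of $E$ by $\Gm$, with $\mathcal B=\Q\beta$ and $\bar\beta(x,x)=\Nm(x)$. Choose $e\in X(\Q)$. The decomposition $H=\Q e\oplus(e^\perp\cap W_{-1})\oplus W_{-2}$ gives coordinates $(n,x,t)\in\Q\times k\times\Q$ in which the quadratic form of $\beta$ is $\Nm(x)-nt$. So $X$ consists of the vectors $(1,x,\Nm(x))$.

Every lattice $\Lambda'\subset H$ with $\deg\Lambda'=\Z$ is the lattice of an independent point on a surface isogenous to $G_0$. Indeed, take $G(\C)=\Lie G_0(\C)/(\Lambda'\cap W_{-1})$ and let $R$ be the class of $z$, where $(z,1)\in\Lambda'$. A non-zero multiple of $R$ is the image of $R_0$ under an isogeny. So $R$ is independent, and $(G,R)$ is defined over a number field. The Hodge structure $H$ and the variety $X$ are unchanged. We may prescribe finitely many completions $\Lambda'_\ell$, subject to $\deg\Lambda'_\ell=\Z_\ell$, and take the others to be those of $\Z\times\mathcal O_k\times\Z$, for which $a_\ell=0$.

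(c) Take $k=\Q(i)$ and $\Lambda'=\Z\times\Z[i]\times\Z$, so that $h_\ell(x)=\max\{0,-v(x),-v_\ell(\Nm x)\}$. For $\ell\equiv3\pmod4$ the values are the even integers $\geq 0$. For $\ell\equiv1\pmod4$ the norm has a non-trivial zero, so there are no gaps. Also $h_2((1+i)^{-j})=j$ for $j\ge0$. We conclude by \eqref{product}.

(a) Let $N$ be the desired value of $N_R$ and let $S$ be the set of primes at which $\mathcal E_\ell$ is given. Enlarging $S$, we may assume that it contains the prime divisors of $N$. Choose $k$ such that $\ell\in S$ splits if the given set is empty, is inert if it is infinite, and satisfies $k\otimes\Q_2=\Q_2(i)$ if it has one element.

Fix $\ell\in S$. Write $x=x_1+x_2\omega$, where $1,\omega$ is a basis of $\mathcal O_k\otimes\Z_\ell$, with $\omega=i$ in the third case. Put $a=v_\ell(N)$. Put $b=a$ in the first case and $b=g-1\geq a$ in the other two. In the three cases let $\psi$ be, respectively, the linear form
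$$t,\qquad t+x_1,\qquad (t-x_1-x_2)/2 .$$
Let $\Lambda'_\ell$ be the lattice on which $n$, $x+\ell^{-a}n$ and $\ell^{-b}\psi$ are integral. Substituting $t=\Nm(x)$ in $\psi$, we get
$$h_\ell(x)=\max\{0,\ -v(x+\ell^{-a}),\ b-v_\ell(\psi(x))\}.$$
For integral $x$ the number $\psi(x)$ is integral, so $a=h_\ell(0)\le h_\ell(x)\le b$.

In the split case, $h_\ell(x)<a$ would imply $\ell^ax\equiv-1\pmod\ell$. Then $v_\ell(\Nm x)=-2a$ and $h_\ell(x)\ge 3a$, a contradiction. So $a_\ell=a$, and there are no gaps by Proposition~\ref{gaps}.

In the inert case, $v(x)=-j<0$ gives $h_\ell(x)=b+2j$. Also $h_\ell(\ell^j)=\max(a,b-j)$ for $j\ge1$. So $a_\ell=a$, there are no gaps below $b$, and those above $b$ are $g,g+2,\ldots$. By Proposition~\ref{gaps} two gaps are never consecutive, so $b$ is not a gap.

In the third case let $v(x)=-j<0$. Then $v_2(\Nm x)$ is $-2j$ or $-2j+1$, according as one or both of $x_1,x_2$ have valuation $-j$. In each case $v_2(x_1+x_2)$ is larger. So $h_2(x)$ is $b+2j+1$ or $b+2j$ respectively. Thus $a_2=a$ and $g$ is the largest gap. By Proposition~\ref{gaps} it is the only one.

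(b) Write $f=\sum_{i=0}^nc_it^i$. Let $A_1$ have complex multiplication by $L$ and put $A=A_1^{n+1}$, so that $H_1(A,\Q)\cong L^{n+1}$. Consider the following conditions on $(x_0,\ldots,x_n)$, for all indices:
$$x_i\bar x_j\in\Q,\qquad x_i\bar x_j=x_{i'}\bar x_{j'}\ \text{ if }i+j=i'+j',\qquad \sum_ic_ix_i\bar x_j=0 .$$
They express the vanishing of finitely many sums of forms $\Tr_{L/\Q}(cx_i\bar x_j)$ with $c\in L$, and these forms are hermitian. By Lemma~\ref{construction} there is an independent point for which $Y=L^{n+1}$ and this system is $Q=0$.

Reduce the system modulo a large prime $\ell$. If a prime of $L^+$ over $\ell$ splits in $L$, there is a non-zero solution $(x_0,0,\ldots,0)$ with $x_0\bar x_0=0$. Otherwise $\mathcal O_L/\ell$ is a product of fields, each stable under conjugation. A non-zero solution then has $x_j\bar x_j\in\F_\ell^*$ for some $j$, so it is the product of the unit $x_j$ and a vector $y\in\F_\ell^{n+1}$. The remaining equations say that $y$ is proportional to $(1,t,\ldots,t^n)$ with $f(t)=0$. Conversely, each root of $f$ gives a solution. So $Q$ has no non-trivial zero over $\F_\ell$ exactly when $\ell\in\Sigma(L,f)$, and Proposition~\ref{large} applies.
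\hfill$\square$\medskip

\textit{Proof of Theorem~\ref{criterion}.}
Clearly (a) implies (b).

Assume (c). To prove (a) it suffices to show that $\mathcal B=0$ for every $R$: then $N_R=n_R$ by definition, and there are no gaps because $Q=0$. Suppose that $\beta\ne0$ is a Ribet form. After scaling, it comes from a morphism $M\to M^\vee$. This induces a homomorphism $\phi:A\to A^\vee$, whose form $\bar\beta$ is non-zero by Proposition~\ref{orbit}(b). It also maps the generator of $n_R\Z$ to a character of $T$, which we extend to a character $\chi$ of $T_G$.

Let $P$ be the image of $n_RR$ in $A$ and let $\iota:A\to A_G$ be the natural map. Since we have a morphism of $1$-motives, $\phi(P)=\pm\iota^\vee(q_\chi)$. As $P$ is independent, $\phi(A)=\iota^\vee(C_\chi)$. The kernel of $\phi$ on $H_1(A,\Q)$ is the radical of $\bar\beta$, so $\bar\beta$ descends to a non-zero hermitian form on $\phi(A)$. Its pull-back to $C_\chi$ is non-zero, contradicting (c).

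Now assume that (c) fails, so that some $C_\chi$ carries a non-zero hermitian form. Dividing by its radical we get a quotient $C\ne0$ with a non-degenerate one. Hence there is an isogeny $\phi:C^\vee\to C$ with $\phi^\vee=-\phi$. By Poincar\'e reducibility there is $\rho:A_G^\vee\to C$ with $\rho(C_\chi)=C$. Any $P\in C^\vee(\bar K)$ with $\phi(P)=\rho(q_\chi)$ is independent.

Let $G_1$ be the pull-back of $G$ along $\rho^\vee$ and let $G_2$ be the push-out of $G_1$ along $\chi$. The map $G_1\to G$ has finite kernel, the map $G_1\to G_2$ is surjective, and $G_2$ has class $\phi(P)$. By Lemma~\ref{construction}, $G_2$ has a point with a non-zero Ribet form. Lift it to $G_1$ and let $R$ be the image of the lift in $G$. By functoriality $R$ has a non-zero Ribet form $\beta$. Replacing $R$ by $n_RR$ and scaling $\beta$, we may assume that $n_R=1$ and that $\beta$ is integral on $\Lambda_R$.

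By Proposition~\ref{orbit}(b) there is $t\in W_{-2}$ with $\lambda_\beta(t)=1/4$. The point $Z=\exp(t)$ is a torsion point of $G_R$, so $n_{R+Z}=1$ by \cite[Lemma 2.4]{Perucca}. The vectors of degree $1$ in $\Lambda_{R+Z}$ are the $\xi+t$, with $\xi\in\Lambda_R$ of degree $1$. None of them is isotropic, because $\beta(\xi+t,\xi+t)=\beta(\xi,\xi)+\frac12\ne0$. So $N_{R+Z}>1$ and (b) fails.
\hfill$\square$

\begin{thebibliography}{99}
\bibitem{Ax} J.~Ax, \textit{Solving diophantine problems modulo every prime}, Ann. of Math. 85 (1967), 161--183.
\bibitem{BertrandEdixhoven} D.~Bertrand and B.~Edixhoven, \textit{Pink's conjecture on unlikely intersections and families of semi-abelian varieties}, J. \'Ec. polytech. Math. 7 (2020); arXiv:1904.01788.
\bibitem{Bogomolov} F.~Bogomolov, \textit{Sur l'alg\'ebricit\'e des repr\'esentations $\ell$-adiques}, C. R. Acad. Sci. Paris S\'er. A-B 290 (1980), A701--A703.
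\bibitem{Deligne} P.~Deligne, \textit{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974), 5--77.
\bibitem{Faltings} G.~Faltings, \textit{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.
\bibitem{FreyJarden} G.~Frey and M.~Jarden, \textit{Approximation theory and the rank of abelian varieties over large algebraic fields}, Proc. London Math. Soc. 28 (1974), 112--128.
\bibitem{JacquinotRibet} O.~Jacquinot and K.~Ribet, \textit{Deficient points on extensions of abelian varieties by $\Gm$}, J. Number Theory 25 (1987), 133--151.
\bibitem{Jannsen} U.~Jannsen, \textit{Mixed motives, motivic cohomology, and Ext-groups}, Proceedings of the ICM (Z\"urich, 1994), Birkh\"auser, 1995, 667--679.
\bibitem{JonesRouse} R.~Jones and J.~Rouse, \textit{Galois theory of iterated endomorphisms}, Proc. London Math. Soc. 100 (2010), 763--794.
\bibitem{Jossen} P.~Jossen, \textit{On the Mumford--Tate conjecture for $1$-motives}, Invent. Math. 195 (2014), 393--439.
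\bibitem{KharePrasad} C.~Khare and D.~Prasad, \textit{Reduction of homomorphisms mod $p$ and algebraicity}, J. Number Theory 105 (2004), 322--332.
\bibitem{LombardoPerucca} D.~Lombardo and A.~Perucca, \textit{Reductions of points on algebraic groups}, arXiv:1612.02847.
\bibitem{NguyenDang} K.-H.~Nguyen-Dang, \textit{Ribet points, geometric divisibility sequence and order of reductions on semiabelian varieties}, arXiv:2608.19742.
\bibitem{Perucca} A.~Perucca, \textit{Prescribing valuations of the order of a point in the reductions of abelian varieties and tori}, J. Number Theory 129 (2009), 469--476; numbering as in arXiv:0712.2812.
\bibitem{Perucca2} A.~Perucca, \textit{On the reduction of points on abelian varieties and tori}, Int. Math. Res. Not. (2011); arXiv:0909.4806.
\bibitem{Pink} R.~Pink, \textit{On the order of the reduction of a point on an abelian variety}, Math. Ann. 330 (2004), 275--291.
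\bibitem{Serre} J.-P.~Serre, \textit{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.
\end{thebibliography}

\end{document}
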